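\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\head}[1]{\par\bigskip{\bf #1}}
\newcommand{\pf}{\par\medskip{\em Proof.} }

\title[McKay-Thompson series of class functions]{The McKay-Thompson series associated with arbitrary class functions of the monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $t_\phi$ be the average of the McKay-Thompson series of the monster, weighted by a class function $\phi$. The invariance group of $t_\phi$ is determined for every $\phi$. It contains $\Gamma_0(M_\phi)$ as a normal subgroup, for an explicit level $M_\phi$, and equals $\Gamma_0(M_\phi)$ whenever $\phi(1)\ne0$. This extends a theorem of Harada and Lang on irreducible characters, and corrects their level for at least nine characters. For an irreducible character it is also shown that $t_\phi$ factors through no intermediate curve, modular or not.
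\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb V=\bigoplus_{i\ge0}\mathbb V_i$ be the moonshine module [9] of the monster $\M$. For $g\in\M$ and a complex class function $\phi$ of $\M$, put
$$t_g(z)=\sum_{i\ge0}\mathrm{Tr}(g|\mathbb V_i)q^{i-1},\qquad
t_\phi(z)=\frac1{|\M|}\sum_{g\in\M}\phi(g)t_g(z),$$
where $q^r=\ee(rz)$ and $\ee(x)=e^{2\pi ix}$. If $\phi$ is induced from an irreducible character $\psi$ of a subgroup of $\M$, then $t_\phi$ is the generating function of the multiplicities of $\psi$ in the $\mathbb V_i$. Write $\Gamma_f$ for the invariance group in $PSL_2(\mathbb R)$ of a function $f$, and $\Gamma_g$, $\Gamma_\phi$ for those of $t_g$, $t_\phi$.

\head{Problem.} Find $\Gamma_\phi$ for all class functions $\phi$ with $t_\phi\neq0$.

\medskip
We first collect the facts to be used. Groups of matrices are taken modulo scalars, $f|A=f\circ A$, $T^r=\mat1r01$ and $R^r=\mat10r1$. Statements (1)--(4) are from Conway-Norton [6] and Borcherds [2]; see also [8] for (2) and [3] for (4). Classes are named as in [5].

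\medskip
(1). Each $g$ has an eigen group $n|h+S$. Here $n=n_g$ is the order of $g$, $h=h_g$ divides $\gcd(n,12)$, and $S$ is a group of exact divisors of $n/h$. The eigen group consists of the matrices $\mat{ae}{b/h}{cn}{de}$ of determinant $e\in S$, with $a,b,c,d\in\Z$. We call $e$ the {\em type} of the matrix, and put $N_g=nh$. The function $t_g=q^{-1}+O(q)$ generates the function field of $\Gamma_g$.

(2). The eigen group is generated by $\Gamma_0(N_g)$, $T^{1/h}$, $R^n$, and the Atkin-Lehner involutions $W_E$ of $\Gamma_0(N_g)$ for which $E$ has the same prime divisors as some $e\in S$. The group $\Gamma_g$ is the kernel of the character $\lambda_g$ whose values on these are $1$, $\ee(-1/h)$, $\ee(\epsilon_g/h)$, $1$. Here $\epsilon_g=1$ if $n/h\in S$, and $\epsilon_g=-1$ otherwise.

(3). If a prime $p$ divides $n$ but not $h$, then $g^p$ has eigen group $\frac np|h+S'$, where $S'=\{e\in S: p\nmid e\}$.

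(4). The 171 distinct series $t_g$ span a space $\mathcal V$ of dimension 163. The least common multiple of the $N_g$ is
$$N_0=2^63^35^2\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71.$$

(5). Every group between $\Gamma_0(N)$ and $SL_2(\Z)$ is $\Gamma_0(d)$ for some $d|N$ (Newman [15]).

(6). The normalizer $\mathcal N(N)$ of $\Gamma_0(N)$ is $\frac Nh|h+S$, where $h$ is the largest divisor of 24 with $h^2|N$ and $S$ consists of all exact divisors of $N/h^2$ ([4], [6]).

\medskip
For an irreducible character $\chi$, Harada and Lang [10, Theorem 17] state that
$$\Gamma_\chi=\Gamma_0(N_\chi),\qquad N_\chi=\lcm\{N_g:\chi(g)\ne0\};$$
see also [11]. They argue case by case. The coefficients of $t_\chi$ were later given exact formulas by Duncan, Griffin and Ono [7], but we know of no later work on the group. The definition of $N_\chi$ takes no account of cancellation among the $t_g$, and Example 1 below shows that $N_\chi$ is too large for at least nine characters.

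To define the correct level, delete from the 171 series those of the classes
$$4D,\ 6A,\ 8D,\ 10A,\ 12A,\ 12C,\ 18B,\ 30B.$$
The rest form a basis $\mathcal B$ of $\mathcal V$ (Lemma 3). Table 1 expresses the deleted series in this basis.

\head{Definition.} Write $t_\phi=\sum_{t_g\in\mathcal B}b_gt_g$. Then $M_\phi=\lcm\{N_g:b_g\ne0\}$.

\medskip
Our result is the following.

\head{Theorem.} {\em Let $\phi$ be a class function of $\M$ with $t_\phi\ne0$.

{\rm(a)} $\Gamma_\phi\cap SL_2(\Z)=\Gamma_0(M_\phi)$, and this group is normal in $\Gamma_\phi$. The quotient is the subgroup of the finite group $\mathcal N(M_\phi)/\Gamma_0(M_\phi)$ defined by the equations $(*)$ of Section 5. It acts freely on the poles of $t_\phi$.

{\rm(b)} If $\phi(1)\ne0$, then $\Gamma_\phi=\Gamma_0(M_\phi)$.

{\rm(c)} If $\phi$ is an irreducible character, then no field lies strictly between $\C(t_\phi)$ and the function field of $X_0(M_\phi)$.}

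\medskip
Part (b) covers every character of every subgroup of $\M$, and its hypothesis cannot be dropped (Example 2). The comparison of singular parts and the special role of the cusp $0$ are taken from [10]. The use of trees of lattices to study such groups is Conway's [4].

\section{Poles of $t_\phi(z)$}

Let $f$ be a modular function which is holomorphic on the upper half plane. For $c\in\Q\cup\{\infty\}$, choose $P_c\in SL_2(\Z)$ with $P_c\infty=c$ and expand $f|P_c=\sum_r a_rq^{-r}$. A nonzero function $a_r\ee(-rP_c^{-1}z)$ with $r>0$ is called a {\em polar term} of $f$ at $c$, of {\em exponent} $r$. Let $\sing f$ be the formal sum of the polar terms at all $c$. It determines $f$ up to an additive constant. We have $\sing(f|A)=(\sing f)|A$ for $A\in GL_2^+(\Q)$, and $SL_2(\Z)$ preserves exponents. By (1),
$$\sing t_g=\Sigma(\Gamma_g),\qquad\text{where}\quad
\Sigma(G)=\sum_{B\in G/\langle T\rangle}\ee(-B^{-1}z).$$
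Cusps $c=x/y$ are always written in lowest terms. The width of $c$ for $\Gamma_0(M)$ is $w_c=M/\gcd(y^2,M)$.

\head{Lemma 1.} {\em Let $B\in\Gamma_g$ have type $e$, and let $B\infty=x/y$. Then the term $\ee(-B^{-1}z)$ has exponent $1/m$, where $m$ is a positive multiple of $e$. If $m=1$, then $n_g|y$.}

\pf Write $B$ as in (1) and let $\delta=\gcd(ae,cn)$, a multiple of $e$. Then $B=P\mat\delta*0{e/\delta}$ with $P\in SL_2(\Z)$, so that $m=\delta^2/e$. If $m=1$, then $\delta=1$ and $y=\pm cn$. \qed

\head{Corollary 2.} {\em Every exponent of $t_\phi$ is the reciprocal of an integer. If $y$ is an exact divisor of $N_0$, the coefficient of $q^{-1}$ in $t_\phi|R^y$ is $|\M|^{-1}\sum_{n_g|y}\phi(g)$. In $t_\phi(-1/z)$ it is $\phi(1)/|\M|$.}

\pf By Lemma 1, only the $g$ with $n_g|y$ contribute. For these, $N_g|y$ and $t_g|R^y=t_g$. At the cusp $0$ only $g=1$ contributes. \qed

\section{The level}

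For a positive integer $L$, let $\mathcal V_L$ be the span of the $t_g$ with $N_g|L$. The linear dependence of the $t_g$ is known, as recalled in (4). We derive the relations because their levels matter here.

\head{Lemma 3.} {\em The relations of Table 1 hold. The set $\mathcal B$ is a basis of $\mathcal V$, and $\{t_g\in\mathcal B:N_g|L\}$ is a basis of $\mathcal V_L$.}

\pf All constant terms vanish, so it suffices to compare singular parts. Let $G/G_0$ be a four group with intermediate groups $G_1,G_2,G_3$, and suppose that the stabilizer of $\infty$ is $\langle T\rangle$ in all five groups. Counting cosets gives
$$\Sigma(G)=\Sigma(G_1)+\Sigma(G_2)+\Sigma(G_3)-2\Sigma(G_0).\eqno(\dagger)$$
This proves the first five relations.

For $n=4,8,12$, the kernel in $n|2$ of the character in (2) is
$$\Delta_n=\Gamma_0(2n)\cup(\Gamma_0(n)\smallsetminus\Gamma_0(2n))T^{1/2}.$$
Hence $\Sigma(\Delta_n)=2\Sigma(\Gamma_0(2n))-\Sigma(\Gamma_0(n))$, which proves the next two relations. Likewise $\Sigma(\langle\Delta_{12},W_3\rangle)=2\Sigma(24+3)-\Sigma(12+3)$. So $(\dagger)$ for $\Gamma_{12C}/\Delta_{12}$ gives
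$$\sing(t_{12C}-t_{12F}-t_{12G})=2\bigl(\Sigma(24+3)-2\Sigma(\Gamma_0(24))\bigr)-\sing(t_{12E}-2t_{12I}).$$
Applying $(\dagger)$ to $\Gamma_{24B}/\Gamma_0(24)$ yields the last relation.

In each relation, the numbers $N_g$ on the right divide the one on the left. Thus the given set spans $\mathcal V_L$. It is independent by (4), since $\mathcal B$ has 163 elements. \qed

\head{Lemma 4.} {\em Let $p$ be a prime divisor of $N=N_g$. The sum $F$ of the functions $t_g|\gamma$, $\gamma\in\Gamma_0(N)\backslash\Gamma_0(N/p)$, is $0$ if $p|h$. Otherwise it is $t_{g^p}$ plus a constant.}

\pf If $p|h$, then $\Gamma_0(N/p)$ lies in the eigen group and $\lambda_g(R^{N/p})\ne1$. So $F=0$.

Suppose $p\nmid h$, and let $\Gamma'$ be the group of elements of $\Gamma_g$ of type prime to $p$. We claim that $\Gamma'\le\Gamma_{g^p}$. By (2) and (3), this follows from $\epsilon_g\equiv p\epsilon_{g^p}\pmod h$. Modulo 2 there is nothing to check. In the list of [6], every class with $3|h$ has $\epsilon_g\equiv n/h\pmod3$, which gives the congruence modulo 3. If $4|h$, then $g$ has one of the symbols
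$$24|4+6,\quad 24|4+2,\quad 40|4+,\quad 56|4+14,\quad 104|4+,$$
and $(\epsilon_g,p\epsilon_{g^p})$ is $(1,-3)$, $(-1,3)$, $(1,5)$, $(1,-7)$, $(1,13)$ respectively. This proves the claim.

We have $\Gamma'\cap\Gamma_0(N/p)=\Gamma_0(N)$ and
$$[\Gamma_{g^p}:\Gamma']=[\Gamma_0(\tfrac n{ph}):\Gamma_0(\tfrac nh)]=[\Gamma_0(N/p):\Gamma_0(N)].$$
So the $\gamma$ also represent $\Gamma'\backslash\Gamma_{g^p}$, and $\sum_\gamma\Sigma(\Gamma')|\gamma=\sing t_{g^p}$. Hence every polar term of $F-t_{g^p}$ comes from elements whose type is divisible by $p$, and therefore by the $p$-part of $N$. By Lemma 1 its exponent is $1/m$ with $m\nmid N/p$. A function invariant under $\Gamma_0(N/p)$ has no such term, so $F-t_{g^p}$ is constant. \qed

\head{Lemma 5.} {\em $\Gamma_\phi\cap SL_2(\Z)=\Gamma_0(M_\phi)$.}

\pf By (5), the intersection is $\Gamma_0(M)$ for a divisor $M$ of $L=M_\phi$. Suppose that $M$ divides $L/p$ for a prime $p$. Average $t_\phi=\sum b_gt_g$ over $\Gamma_0(L)\backslash\Gamma_0(L/p)$. This fixes $t_\phi$ and each $t_g$ for which $N_g$ divides $L/p$. For the other $g$ with $b_g\neq0$, the same matrices represent $\Gamma_0(N_g)\backslash\Gamma_0(N_g/p)$. By Lemma 4, $t_\phi\in\mathcal V_{L/p}+\C$. Comparing constant terms gives $t_\phi\in\mathcal V_{L/p}$. By Lemma 3, this contradicts the definition of $M_\phi$. \qed

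\head{Example 1.} There are at least nine irreducible characters $\chi$ with $27|N_\chi$ and $27\nmid M_\chi$. For these, $\Gamma_\chi\ne\Gamma_0(N_\chi)$.

\pf The classes with $27|N_g$ are $27A$, $27B$ and $54A$. They are rational, their centralizers have orders $486$, $243$ and $54$, and $t_{27A}=t_{27B}$ [6]. Put
$$u_\chi=\tfrac13\bigl(\chi(27A)+2\chi(27B)\bigr),\qquad v_\chi=\chi(54A).$$
The coefficients of $t_{27A}$ and $t_{54A}$ in $t_\chi$ are $u_\chi/162$ and $v_\chi/54$. So $27|M_\chi$ exactly when $(u_\chi,v_\chi)\ne(0,0)$.

Since $\chi(27A)\equiv\chi(1)\equiv\chi(27B)\pmod3$, the number $u_\chi$ is an integer. The square of $54A$ is $27A$, so $u_\chi\equiv\chi(27A)\equiv v_\chi\pmod 2$. Hence $u_\chi^2+3v_\chi^2\ge4$ whenever $27|M_\chi$. By column orthogonality,
$$\sum_\chi(u_\chi^2+3v_\chi^2)=\frac{486+4\cdot243}9+3\cdot54=324.$$
Thus $27|M_\chi$ for at most 81 characters. The factorizations tabulated in [10] show $27|N_\chi$ for 90 characters. \qed

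\section{Directions of cusps}

In this section $f=t_\phi\ne0$, $M=M_\phi$ and $\Gamma=\Gamma_\phi$. Since $f$ is not constant, it has a pole and $\Gamma$ is discrete. So $[\Gamma:\Gamma_0(M)]$ is finite, and $\Gamma$ lies in the commensurator $PGL_2^+(\Q)$. The stabilizer of $c=x/y$ in $\Gamma_0(M)$ is generated by $1+X_c$, where
$$X_c=w_c\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix}.$$
Its stabilizer in $\Gamma$ is generated by $1+X_c/\rho_c$ for a positive integer $\rho_c$.

\head{Lemma 6.} {\em If $c$ is a pole of $f$, then $\rho_c=1$.}

\pf The function $f|P_c$ has period $w_c/\rho_c$, and contains a term in $q^{-1/m}$ with $m\in\Z$. So $w_c/\rho_c$ is an integer. Then $1+X_c/\rho_c$ lies in $\Gamma\cap SL_2(\Z)=\Gamma_0(M)$. \qed

\medskip
Fix a prime $p$ and let $p^k$ be the $p$-part of $M$. We use the tree of homothety classes of lattices in $\Q_p^2$ ([4], [17]), with edges of length one. Put $L_j=\Z_p\oplus p^j\Z_p$, and let $o$ be the midpoint of the path $L_0,\dots,L_k$. A cusp $c=x/y$ defines an end of the tree, by the ray of lattices $\Z_p\binom xy+p^jL_0$. This ray follows $L_0,L_1,\dots$ exactly as far as $L_i$, where $i=v_p(y)$. The ends defined by cusps are dense. The {\em direction} of $c$ at a point $\xi$ is the direction in which the ray from $\xi$ to $c$ leaves $\xi$.

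For a nonzero rational multiple $X$ of $X_c$, put $\beta_X(L)=\max\{j:XL\subseteq p^jL\}$, and extend $\beta_X$ linearly over edges. A basis of $L$ whose first vector spans $\ker X$ shows that $\beta_X$ increases with slope one along every ray towards $c$. We have $\beta_{X_c}(L_0)=\max(k-2i,0)$, and hence $\beta_{X_c}(o)=k/2$. Writing $\beta_c=\beta_{X_c/\rho_c}$, we obtain
$$\beta_c(o)=\tfrac k2-v_p(\rho_c),\qquad
\beta_{Ac}(A\xi)=\beta_c(\xi)\quad(A\in\Gamma).\eqno(\ddagger)$$

\head{Lemma 7.} {\em Let $c$ and $c'$ have the same direction at $o$. If $p|\rho_c$, then $p|\rho_{c'}$.}

\pf The hypothesis means that $1+X_c/p\in\Gamma$.

If $k=0$, this cannot happen. Indeed, choose $c''=x''/y''$ with $xy''-x''y=1$. Then $(1+X_c/p)(1+X_{c''})$ has trace $2-w_cw_{c''}/p\notin\Z$. So no positive power of it lies in $\Gamma_0(M)$, contrary to the finiteness of the index.

Let $k$ be odd, so that there are two directions at $o$. If $c$ has the direction of $L_0$, then $2v_p(y)<k$, and $1+X_c/p$ lies in $\Gamma_0(M/p)$ but not in $\Gamma_0(M)$. By (5), $\langle\Gamma_0(M),1+X_c/p\rangle=\Gamma_0(M/p)$, which does not depend on $c$. The Fricke involution normalizes $\Gamma_0(M)$ and interchanges the two directions. So the group generated is independent of $c$ in the other direction too.

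Let $k=2j>0$, so that $o=L_j$. Then $Z_c=p^{-j}X_c$ induces a nonzero nilpotent map of $L_j/pL_j$, whose kernel is the direction of $c$. Hence $Z_{c'}\equiv aZ_c\pmod p$ on $L_j$ for some integer $a$. It follows that
$$B=(1+X_{c'}/p)(1+X_c/p)^{-a}\equiv1\pmod{p^j}$$
on $L_j$. So $B$ preserves $L_0$ and $L_k$. At every other prime, both factors are integral and have lower left entry divisible by $M$. Thus $B\in\Gamma_0(M)$, and $1+X_{c'}/p\in\Gamma$. \qed

\head{Lemma 8.} {\em For every prime $p$, the group $\Gamma$ fixes $o$.}

\pf Suppose that $A\in\Gamma$ and $Ao\ne o$. Choose a cusp $c$ such that the ray from $o$ to $c$ passes through $Ao$. By $(\ddagger)$,
$$\beta_c(o)<\beta_c(Ao)=\beta_{A^{-1}c}(o)\le k/2,$$
so $p|\rho_c$. By Lemmas 6 and 7, no pole of $f$ lies in the direction of $Ao$ as seen from $o$. Apply the same argument to $A^{-1}$ and translate by $A$. We find that no pole lies in the direction of $o$ as seen from $Ao$. But every end lies in at least one of these two directions, and $f$ has a pole. \qed

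\medskip
One more lemma is needed, because $5^2$ divides $N_0$ while $5$ does not divide 24.

\head{Lemma 9.} {\em Let $p=5$ and $k=2$. Then $\Gamma$ preserves the pair $\{L_0,L_2\}$.}

\pf The group $\Delta=\frac M5|5$ acts on the six neighbors of $o=L_1$ as $PSL_2(\mathbb F_5)\cong A_5$. The kernel lies in $\Gamma_0(M)$, and $A_5$ acts on the functions invariant under this kernel. Let $H\le A_5$ be the stabilizer of $f$. The image of $\Gamma_0(M)$ is generated by an involution $s\in H$, whose fixed neighbors are $L_0$ and $L_2$. The image $w$ of $W_{25}$ interchanges them, and $V=\langle s,w\rangle$ is a four group.

By Lemma 8, $\Gamma$ also permutes the six neighbors. Its image normalizes $H$. Indeed, let $A\in\Gamma$, and lift an element of $H$ to $B\in\Delta$ congruent to 1 modulo a sufficiently divisible integer prime to 5. Then $B\in\Gamma$ and $ABA^{-1}\in\Gamma\cap\Delta$.

Write $f=f_0+f_2$, where $f_2\neq0$ collects the terms $b_gt_g$ with $25|N_g$. The only such classes are $25A$ and $50A$, with groups $25+$ and $50+$. Hence $f_2$ is fixed by $V$. An element of these groups whose type is divisible by 25 sends $\infty$ to a cusp with $5\nmid y$. Any other element sends $\infty$ to a cusp with $25|y$. So the poles of $f_2$ lie in the directions $L_0$ and $L_2$, and both occur because $w$ fixes $f_2$. By Lemma 1, the exponents in the direction $L_0$ are of the form $1/m$ with $25|m$.

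Let $\tau$ have order 3 in the normalizer $A_4$ of $V$. The three involutions of $V$ fix disjoint pairs of neighbors. So no polar term cancels in the $A_4$-invariant function
$$F=f_2+f_2|\tau+f_2|\tau^2.$$
In particular $F$ is not invariant under $\Gamma_0(M/5)\le\Delta$, and so not under $A_5$. The only nontrivial irreducible representation of $A_5$ with a nonzero $A_4$-fixed vector is the one of degree 4. Hence the isotypic component $f_2'$ of $f_2$ for that representation is nonzero. The corresponding component of $f_0$ is zero, since $f_0$ is fixed by the image of $\Gamma_0(M/5)$, which contains an element of order 5. Thus $H$ fixes $f_2'$. In the representation of degree 4, the $V$-fixed vectors form a line, and a nonzero vector on it has stabilizer $A_4$. We conclude that $\langle s\rangle\le H\le A_4$.

If $H=\langle s\rangle$, then $\Gamma$ preserves the fixed neighbors of $s$, as required. Otherwise $w\in H$, so $W_{25}$ fixes $f_0$. If $f_0\ne0$, Lemma 8 for $f_0$ shows that $W_{25}$ fixes $L_0$ or the midpoint of $L_0L_1$, which is false. So $f=f_2$. Then $\{L_0,L_2\}$ is the set of directions of the poles of $f$, and $\Gamma$ preserves it. \qed

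\section{Invariance group}

Extend $\lambda_g$ to $PGL_2^+(\Q)$ by putting $\lambda_g(CT^r)=\ee(-r)$ for $C\in\Gamma_g$ and $r\in\Q$, and $\lambda_g=0$ elsewhere. Thus $\lambda_g(B)$ is the coefficient of $q^{-1}$ in $t_g|B$. For each $g$ with $b_g\ne0$, choose representatives of $\Gamma_0(M_\phi)\backslash\Gamma_g$. Let $\mathcal R$ be the union of these finite sets.

\head{Theorem 10.} {\em Let $t_\phi\ne0$ and $M=M_\phi$. Then $\Gamma_\phi$ consists of those $A\in\mathcal N(M)$ which satisfy
$$\sum_{t_g\in\mathcal B}b_g\lambda_g(AB)=\sum_{t_g\in\mathcal B}b_g\lambda_g(B)\qquad\text{for all }B\in\mathcal R.\eqno(*)$$
The group $\Gamma_\phi/\Gamma_0(M)$ acts freely on the poles of $t_\phi$ in $X_0(M)$.}

\pf Let $h$ be as in (6). In terms of lattices [4], $\mathcal N(M)$ consists of the elements which, for every $p$, preserve the segment from $L_a$ to $L_{k-a}$, where $a=v_p(h)$. Since $M|N_0$, this segment is a vertex or an edge with center $o$, unless $p^k=25$. So Lemmas 8 and 9 give $\Gamma_\phi\le\mathcal N(M)$. The stabilizer of a pole $c$ in $\Gamma_\phi/\Gamma_0(M)$ has order $\rho_c$, which is 1 by Lemma 6.

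The equations $(*)$ compare the coefficients of $q^{-1}$ in $t_\phi|AB$ and $t_\phi|B$, so they hold for $A\in\Gamma_\phi$. Conversely, let $A\in\mathcal N(M)$ satisfy them. Modulo $\Gamma_0(M)$, each polar term of $t_\phi$ is a multiple of $\ee(-B^{-1}z)$ for some $B\in\mathcal R$. By $(*)$ it is also a polar term of $t_\phi|A$. The two functions have the same finite number of polar terms on $X_0(M)$, so they differ by a constant. The constant is zero because $A$ has finite order modulo $\Gamma_0(M)$. \qed

\head{Theorem 11.} {\em If $\phi(1)\ne0$, then $\Gamma_\phi=\Gamma_0(M_\phi)$.}

\pf By Corollary 2, the pole at $0$ has order $M_\phi$. A pole at any other cusp $c$ of $X_0(M_\phi)$ has order at most $w_c<M_\phi$. So $\Gamma_\phi/\Gamma_0(M_\phi)$ fixes the pole $0$, and is trivial by Theorem 10. \qed

\medskip
Together with Lemma 5, this proves parts (a) and (b) of the Theorem.

\head{Example 2.} Let $t_\phi=t_{4A}-t_{2B}$, so that $M_\phi=4$. Its poles on $X_0(4)$ are $0$ and $\frac12$, so $[\Gamma_\phi:\Gamma_0(4)]\le2$. Since $t_{4A}(z)=-t_{2B}(z+\frac12)$, we obtain $\Gamma_\phi=\langle\Gamma_0(4),T^{1/2}\rangle$. This group is contained in no $\Gamma_g$.

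\section{Intermediate curves}

Theorem 11 shows that $t_\phi$ does not factor through the quotient by a larger Fuchsian group. We now allow an arbitrary curve. Put $M=M_\phi$ and $X=X_0(M)$. The following facts are standard ([13], [16]).

The curve $X$, its Fricke involution, and the cusps $1/\delta$ with $\delta$ an exact divisor of $M$ are defined over $\Q$. The group $\mathrm{Aut}\,\C$ acts on $F\in\C(X)$ through the coefficients of $F(z)$, or equally of $F(-1/z)$. Every cuspidal divisor of degree zero fixed by $\mathrm{Aut}\,\C$ has a positive multiple which is the divisor of a function
$$U=\prod_{d|M}\eta(dz)^{r_d},\qquad \sum r_d=0.$$
For $\delta|M$, the order of $U$ at $1/\delta$, divided by the width, is $\frac1{24}\sum_d r_d\gcd(d,\delta)^2/d$.

\head{Lemma 12.} {\em Let $f=t_\phi$ have rational coefficients, with $\phi(1)\ne0$. Let $\pi:X\to Y$ be a map of compact Riemann surfaces of degree greater than one, such that $f\in\C(Y)$. Then $f$ has only one pole on $Y$.}

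\pf Let $\mathfrak p=\pi(0)$, and let $k$ now denote the order of the pole of $f$ at $\mathfrak p$. The ramification index at $0$ is $M/k$. Since $0$ is the only pole of order at least $M$, the equality $k=M$ would force $\deg\pi=1$. So $k$ is a proper divisor of $M$. By Corollary 2 we may scale $f$ so that
$$f(-1/z)=q^{-1}\Bigl(1+\sum_{\alpha\ge1/2}a_\alpha q^\alpha\Bigr),\qquad a_\alpha\in\Q.$$
Then $s=f(-1/z)^{-1/k}=q^{1/k}(1+\cdots)$ is a local parameter at $\mathfrak p$, with rational coefficients.

Suppose that $f$ has a second pole on $Y$. Enlarge $\C(Y)$ to the field of all $F\in\C(X)$ with $F(-1/z)\in\C((s))$. This does not change $k$, and $f$ still has a pole $\mathfrak q\ne\mathfrak p$. Now $\mathrm{Aut}\,\C$ preserves $\C(Y)$, permutes the poles of $f$ on $Y$, and fixes $\mathfrak p$. Let $\bar{\mathfrak q}$ be the average of the conjugates of $\mathfrak q$, and put $D=\pi^*(\mathfrak p-\bar{\mathfrak q})$. A positive multiple of $D$ is the divisor of an eta quotient $U$. The norm of $U$ to $\C(Y)$ has the same divisor on $X$ as $U^{\deg\pi}$. Replacing $U$ by this power, we may assume that $U\in\C(Y)$. Hence, for some $\nu>0$,
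$$q^{-\nu/k}s^\nu(1+u_1s+u_2s^2+\cdots)=\prod_{d|M}\prod_{n\ge1}(1-q^{n/d})^{r_d}.$$

Let $k'$ be a proper divisor of $M$ and a multiple of $k$. We compare the first exponents outside $\frac1{k'}\Z$ on the two sides. By Lemma 6, $f(-1/z)$ has least period $M$. So there is a least $\alpha\notin\frac1{k'}\Z$ with $a_\alpha\ne0$. The first such exponent on the left is $\alpha\ge\frac12$, with coefficient $-\nu a_\alpha/k$. On the right it is $1/d$, where $d$ is the largest divisor with $r_d\ne0$ and $d\nmid k'$. Therefore this $d$ exists and equals 2. Taking $k'=k$, we see that $k$ is odd, that $r_2\ne0$, and that $r_d=0$ for every even $d>2$. Since $k'=2k$ is impossible, $M=2k$.

Let $\omega(\delta)$ be the coefficient of $1/\delta$ in $D$, divided by the width. The formula for the orders of $U$ shows that $\omega(2\delta)-\omega(\delta)$ has the same nonzero value for all $\delta|k$.

A point above $\mathfrak p$ is a cusp of width at least $k$. Hence $\pi^*\mathfrak p$ is $2(0)+(\frac12)$ or $2(0)$. In the first case $\omega(1)=\omega(2)=1/k$, which has just been excluded. So $\deg\pi=2$, and $f$ has degree at least 4 on $X$. This rules out $M=2$, so $k\ge3$. The cusps $\frac12$, $\frac1k$, $\frac1M$ are then distinct and rational, of widths $k$, $2$, $1$. Their coefficients in $\pi^*\bar{\mathfrak q}$ equal those in $\pi^*\mathfrak q$. They are therefore integers $j_1,j_2,j_3\ge0$ with sum at most 2. The equality $\omega(2)-\omega(1)=\omega(M)-\omega(k)$ reads
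$$\frac{2(1+j_1)}k=2j_3-j_2.$$
Thus $j_3\ge1$ and $j_1\le1$, so $k$ divides 4. This is a contradiction. \qed

\head{Lemma 13.} {\em If $\chi$ is irreducible, the orders of the poles of $t_\chi$ on $X_0(M_\chi)$ have greatest common divisor one.}

\pf Suppose that a prime $\ell$ divides all of them. Let $y$ be an exact divisor of $N_0$ with $\ell|y$. The width of $1/y$ is prime to $\ell$, so $t_\chi$ has no term of exponent 1 there. By Corollary 2,
$$\sum_{n_g|y}\chi(g)=0.$$
In particular, for each prime divisor $p\ne\ell$ of $|\M|$, the sum of $\chi$ over the $p$-regular elements vanishes. This means that $\chi$ is not in the principal $p$-block [14, Corollary 3.25].

For $p=2,3,5,7,11,13$, a nonprincipal $p$-block of $\M$ has defect at most $4,3,2,2,1,1$ respectively ([12], [1]). For $p=41,59,71$ it has defect zero, as the Sylow subgroup has order $p$ and is its own centralizer. Hence $\chi(1)$ is divisible by the part prime to $\ell$ of
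$$K=2^{42}3^{17}5^77^4\cdot11\cdot13^2\cdot41\cdot59\cdot71.$$
Every irreducible degree of $\M$ is less than $2.6\times10^{26}$ [5]. Since $K/3^{17}>10^{29}$, we must have $\ell=2$.

Take $y=64$. There is no element of order 58, so each class of nontrivial 2-elements has size divisible by 29. The vanishing of the sum gives $29|\chi(1)$. Since $29K/2^{42}>2.2\times10^{26}$, we obtain $\chi(1)=29K/2^{42}$. This is odd, so $\chi$ vanishes on no 2-element.

The class $32B$, with symbol $32|2+$, is the only one with $64|N_g$. By (2), $R^{N_0/2}$ negates $t_{32B}$ and fixes every other $t_g$. As $\chi(32B)\ne0$, the coefficients of $q^{-1}$ in $t_\chi$ and $t_\chi|R^{N_0/2}$ differ. The cusps $\infty$ and $2/N_0$ both have width one, so one of them is a simple pole. This is a contradiction. \qed

\medskip
Part (c) follows from these two lemmas.

\head{Theorem 14.} {\em For every irreducible character $\chi$ of $\M$, no field lies strictly between $\C(t_\chi)$ and $\C(X_0(M_\chi))$.}

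\pf Let $\C(Y)$ be a proper subfield containing $\C(t_\chi)$. By Lemma 12, $t_\chi$ has a single pole on $Y$, of order $[\C(Y):\C(t_\chi)]$. This number divides the order of every pole on $X_0(M_\chi)$, so it is 1 by Lemma 13. \qed

\head{Remark.} In Theorem 14, irreducibility cannot be replaced by $\phi(1)\ne0$. The curve $X_0(6)$ has genus zero and cusps of widths $6,3,2,1$. So Corollary 2 allows $4+2+2+1=9$ polar terms, and $\dim\mathcal V_6=9$ by Lemma 3. Let $F$ be a function on $X_0(6)$ whose only pole is at $0$, with $F(-1/z)=q^{-1/2}+O(1)$. The exponents of $F^2$ lie in $\{1,\frac12,\frac13,\frac16\}$. Hence $F^2$ differs by a constant from some $t_\phi$ with $\phi(1)\ne0$. Having a single pole on $X_0(6)$, it has $M_\phi=6$. Since $F$ has degree 3, the field $\C(F)$ is strictly intermediate.

\bigskip
\begin{center}{\em Table 1}\end{center}
$$\begin{array}{ll}
\text{Relation}&\text{Symbols, in order of appearance}\\[4pt]
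t_{6A}=t_{6B}+t_{6C}+t_{6D}-2t_{6E}&6+;\ 6{+}6;\ 6{+}3;\ 6{+}2;\ 6\\
t_{10A}=t_{10B}+t_{10C}+t_{10D}-2t_{10E}&10+;\ 10{+}5;\ 10{+}2;\ 10{+}10;\ 10\\
t_{12A}=t_{12B}+t_{12E}+t_{12H}-2t_{12I}&12+;\ 12{+}4;\ 12{+}3;\ 12{+}12;\ 12\\
t_{18B}=t_{18A}+t_{18C}+t_{18E}-2t_{18D}&18+;\ 18{+}2;\ 18{+}9;\ 18{+}18;\ 18\\
t_{30B}=t_{30A}+t_{30C}+t_{30F}-2t_{30G}&30+;\ 30{+}6,10,15;\ 30{+}3,5,15;\\
&\quad30{+}2,15,30;\ 30{+}15\\
t_{4D}=2t_{8E}-t_{4C}&4|2;\ 8;\ 4\\
t_{8D}=2t_{16B}-t_{8E}&8|2;\ 16;\ 8\\
t_{12C}=t_{12F}+t_{12G}-t_{12E}+2t_{12I}&12|2+;\ 12|2{+}6;\ 12|2{+}2;\ 12{+}3;\ 12;\\
\qquad\quad{}+2(t_{24B}-t_{24C}-t_{24I})&\quad24+;\ 24{+}8;\ 24{+}24
\end{array}$$

\begin{thebibliography}{99}

\bibitem{AW} J.~An and R.~A. Wilson, {\em The Alperin weight conjecture and Uno's conjecture for the Monster $\M$, $p$ odd}, LMS J. Comput. Math. {\bf 13} (2010), 320--356.

\bibitem{B} R.~E. Borcherds, {\em Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. {\bf 109} (1992), 405--444.

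\bibitem{CD} M.~C.~N. Cheng and J.~F.~R. Duncan, {\em Rademacher sums and Rademacher series}, arXiv:1210.3066.

\bibitem{C} J.~H. Conway, {\em Understanding groups like $\Gamma_0(N)$}, in Groups, Difference Sets, and the Monster, de Gruyter (1996), 327--343.

\bibitem{AT} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, {\em Atlas of Finite Groups}, Oxford University Press (1985).

\bibitem{CN} J.~H. Conway and S.~P. Norton, {\em Monstrous Moonshine}, Bull. London Math. Soc. {\bf 11} (1979), 308--339.

\bibitem{DGO} J.~F.~R. Duncan, M.~J. Griffin and K.~Ono, {\em Moonshine}, Res. Math. Sci. {\bf 2} (2015), arXiv:1411.6571.

\bibitem{F} C.~R. Ferenbaugh, {\em The genus-zero problem for $n|h$-type groups}, Duke Math. J. {\bf 72} (1993), 31--63.

\bibitem{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, {\em Vertex Operator Algebras and the Monster}, Academic Press (1988).

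\bibitem{HL} K.~Harada and M.~L. Lang, {\em The McKay-Thompson series associated with the irreducible characters of the Monster}, arXiv:q-alg/9412013.

\bibitem{HL2} K.~Harada and M.~L. Lang, {\em Modular forms associated with the Monster module}, arXiv:q-alg/9412014.

\bibitem{La} P.~Landrock, {\em The non-principal 2-blocks of sporadic simple groups}, Comm. Algebra {\bf 6} (1978), 1865--1891.

\bibitem{Li} G.~Ligozat, {\em Courbes modulaires de genre 1}, M\'em. Soc. Math. France {\bf 43} (1975).

\bibitem{Na} G.~Navarro, {\em Characters and Blocks of Finite Groups}, Cambridge University Press (1998).

\bibitem{Ne} M.~Newman, {\em Structure theorems for modular subgroups}, Duke Math. J. {\bf 22} (1955), 25--32.

\bibitem{O} A.~P. Ogg, {\em Rational points on certain elliptic modular curves}, Proc. Sympos. Pure Math. {\bf 24} (1973), 221--231.

\bibitem{S} J.-P. Serre, {\em Trees}, Springer (1980).

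\end{thebibliography}
\end{document}
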